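# A short proof of Savchuk's theorems on the Schreier graphs of Thompson's group F

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savchuk determined the Schreier graphs of all orbits of Thompson's group $F$ on the Cantor set. He also proved that the action on the perfect kernel of the associated Schreier dynamical system is conjugate to the standard action. We give a short, self-contained proof of both results. A change of coordinates shows that each orbital graph is a component of the graph of the one-sided shift, with every vertex replaced by a line. The conjugacy sends a point to its neighbourhood stabilizer, and it is established without classifying any graphs.

## 1. Introduction

**Known results.** Savchuk described the Schreier graph of $F$ on the dyadic rationals in [S1]. In [S2] he proved three theorems, cited here with the arXiv numbering:

- the description of the graphs of irrational points (Theorem 3.3);
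- the conjugacy of the perfect kernel with the standard action on the Cantor set (Theorem 4.3);
- the description of the graphs of rational points (Theorem 5.1).

His proof is a single chain. It starts from the graph in [S1] and obtains the irrational graphs as limits. It then classifies all limit graphs, labels their vertices by limits of labels, and finds the isolated points using a distinguished subgraph. The conjugacy follows, and the rational graphs are obtained last, by gluing vertices of limit graphs.

I know of no other complete proof. Baker and Savchuk [BS] quote the classification from [S2]. Hyde, Skipper and Zaremsky [HSZ] prove that the orbital graphs of every finitely generated subgroup of Thompson's group $V$ are quasi-isometric to trees, but this does not determine the labelled graphs or their limits.

**What is new.** The contribution is the proof. We prove all three theorems, together with the list of limit graphs and the Cantor–Bendixson rank [S2, Propositions 4.1 and 4.2]. Two direct arguments replace the chain above.

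1. One identity, (4) below, gives the dyadic, rational and irrational graphs at once. It needs no limits, no gluing and no previously known graph.
2. The conjugacy theorem follows from two lemmas of a few lines each. The main point is that a nontrivial prefix replacement has at most one fixed point. The list of limit graphs becomes a consequence of the theorem rather than a step towards it.

The only imported fact about $F$ is its standard description by prefix replacements and two generators [CFP].

**Credit for ingredients.** Making $x_0$ a translation is familiar from the action of $F$ on the line, which Kaimanovich [K] uses for the dyadic graph. The components of the shift graph are described in [HSZ, §1]. The two elements used to prove Theorem B(iii) also appear in [BS]. Vorobets [V] used neighbourhood stabilizers to study limits of Schreier graphs. Their continuous dependence on the point is the "Hausdorff germs" property of Le Boudec and Matte Bon [LM]. Everything we need from these ideas is proved below.

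## 2. Statements

### The action

Let $C=\{0,1\}^{\mathbb N}$, and let $\sigma\colon C\to C$ delete the first letter. The group $F$ consists of the homeomorphisms $f$ of $C$ that preserve the lexicographic order and are locally prefix replacements. The latter means that every point has a prefix $u$ for which there is a finite word $u'$ with

$$f(ut)=u't\qquad\text{for all }t\in C. \tag{1}$$

We compose from right to left. The group is generated by $a=x_0$ and $b=x_1$, where

$$
\begin{aligned}
a&:\quad 0t\mapsto 00t,\quad 10t\mapsto 01t,\quad 11t\mapsto 1t,\\
b&:\quad 0t\mapsto 0t,\quad 10t\mapsto 100t,\quad 110t\mapsto 101t,\quad 111t\mapsto 11t.
\end{aligned}\tag{2}
$$

The pointed Schreier graph $\Gamma_x$ has the orbit of $x$ as vertex set, base point $x$, and labelled edges $y\xrightarrow{a}a(y)$ and $y\xrightarrow{b}b(y)$. Two pointed graphs are close if they have isomorphic large balls about their base points. The group acts on pointed Schreier graphs by moving the base point.

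Binary expansion gives an equivariant map $C\to[0,1]$. It is injective on each orbit, since a prefix replacement cannot turn a tail $0^\infty$ into a tail $1^\infty$. So the results below also describe the Schreier graphs on $[0,1]$.

The constant sequences $0^\infty$ and $1^\infty$ are fixed by $F$. Every other point is uniquely of the form

$$
[n,z]=\begin{cases}0^{-n}1z,&n<0,\\ 1^{n+1}0z,&n\ge 0,\end{cases}
\qquad n\in\mathbb Z,\ z\in C.
$$

A sequence is *rational* if it is eventually periodic. Its *reduced form* is $vw^\infty$ with the shortest preperiod $v$ and the shortest period $w$. Equivalently, $w$ is not a proper power, and $v$ is empty or ends in a different letter from $w$.

### The model graphs

A *skeleton* is a directed graph $S$ in which every vertex $s$ has one incoming edge and two outgoing edges. The outgoing edges are labelled $0$ and $1$, and their endpoints are denoted $0s$ and $1s$. Let $L(S)$ be the graph on $\mathbb Z\times S$ whose edges are given by

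$$
a(n,s)=(n-1,s),\qquad
b(n,s)=\begin{cases}(n,s),&n<0,\\ (0,0s),&n=0,\\ (0,1s),&n=1,\\ (n-1,s),&n\ge2.\end{cases}\tag{3}
$$

Thus each vertex $s$ is replaced by the following line. A double arrow stands for an $a$-edge and a $b$-edge.

```
                         a          a           a
... ==> (2,s) ==> (1,s) ---> (0,s) ---> (-1,s) ---> (-2,s) ---> ...
                    | b        | b      b-loop      b-loop
                    v          v
                  (0,1s)     (0,0s)
```

We use two kinds of skeleton.

- For $z\in C$, the skeleton $T_z$ is built on a ray $s_0\leftarrow s_1\leftarrow s_2\leftarrow\cdots$ whose $k$-th edge is labelled by the $k$-th letter of $z$.
- For a reduced form $vw^\infty$, the skeleton $T_{v,w}$ is built on a lasso. This is the path $s_0\leftarrow\cdots\leftarrow s_{|vw|}$, labelled in the same way by $vw$, with $s_{|vw|}=s_{|v|}$.

In both cases, each missing outgoing edge is added and leads to the root of a new infinite binary tree.

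**Theorem A (the orbital graphs).** *Let $x=[n,z]$. Put $S=T_z$ if $z$ is irrational, and $S=T_{v,w}$ if $z$ has reduced form $vw^\infty$. Then $\Gamma_x$ is isomorphic to $L(S)$ with base point $(n,s_0)$. For each finite word $u$, the vertex $(m,us_k)$ corresponds to the point $[m,u\sigma^k(z)]$.*

### The Schreier dynamical system

For $H\le F$, let $\Gamma(H)$ be the Schreier graph of $F/H$ with base point $H$. Let $F_x$ be the stabilizer of $x$, so that $\Gamma_x=\Gamma(F_x)$. Let $F_x^0$ be the subgroup of elements that fix some neighbourhood of $x$ pointwise. Put

$$\widetilde\Gamma_x=\Gamma(F_x^0),\qquad \mathcal D=\{\widetilde\Gamma_x:x\in C\}.$$

**Theorem B (the closure of an orbit).** *Let $O$ be the orbit of a nonconstant sequence, and let $\mathcal K$ be the closure of $\{\Gamma_y:y\in O\}$.*

*(i) The map $x\mapsto\widetilde\Gamma_x$ is an $F$-equivariant homeomorphism from $C$ onto $\mathcal D$.*

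*(ii) We have $\mathcal K=\{\Gamma_y:y\in O\}\cup\mathcal D$, and $\mathcal D$ is the set of non-isolated points of $\mathcal K$. Hence $\mathcal D$ is the perfect kernel of $\mathcal K$, and the action on it is topologically conjugate to the standard action on $C$.*

*(iii) If $O$ consists of rational points, every $\Gamma_y$ with $y\in O$ is isolated, and $\mathcal K$ has Cantor–Bendixson rank $1$. Otherwise $\mathcal K=\mathcal D$.*

*(iv) For every $z\in C$, rational or not, $\widetilde\Gamma_{[n,z]}$ is $L(T_z)$ with base point $(n,s_0)$. The graphs $\widetilde\Gamma_{0^\infty}$ and $\widetilde\Gamma_{1^\infty}$ are lines $\mathbb Z$ with $a(m)=m-1$. On the first $b(m)=m$, and on the second $b(m)=m-1$.*

Section 4 of [S2] is the case where $O$ is the orbit of $10^\infty$, that is, of $\frac12$.

## 3. Proof of Theorem A

In the coordinates $[n,z]$, the rules (2) read

$$
a[n,z]=[n-1,z],\qquad
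b[n,z]=\begin{cases}[n,z],&n<0,\\ [0,0z],&n=0,\\ [0,1z],&n=1,\\ [n-1,z],&n\ge2.\end{cases}\tag{4}
$$

This is (3) for the skeleton $\Sigma$ with vertex set $C$ and edges $z\to0z$ and $z\to1z$. So the graph of the action on all nonconstant sequences is $L(\Sigma)$.

Each line $\mathbb Z\times\{z\}$ is connected, and two distinct lines are joined exactly when the corresponding vertices of $\Sigma$ are adjacent. Therefore $\Gamma_{[n,z]}=L(S)$, where $S$ is the component of $z$ in $\Sigma$.

It remains to identify $S$. Put $s_k=\sigma^k(z)$ and $P=\{s_0,s_1,\dots\}$. If $z$ is irrational, the $s_k$ are distinct and form the ray of $T_z$. If $z$ has reduced form $vw^\infty$, their first repetition is $s_{|vw|}=s_{|v|}$, and they form the lasso of $T_{v,w}$.

The neighbours of $y$ in $\Sigma$ are $0y$, $1y$ and $\sigma(y)$. So $S$ consists of the sequences that have a $\sigma$-iterate in $P$. Taking the first such iterate $p$, we write each vertex of $S\setminus P$ as $uip$, where $u$ is a finite word, $i$ is a letter, $p\in P$ and $ip\notin P$. Conversely, since $\sigma(P)\subseteq P$, every such sequence $uip$ first enters $P$ after exactly $|u|+1$ shifts. Hence the expression is unique. This says that each edge $p\to ip$ leaving $P$ leads to its own infinite binary tree, and that these trees make up $S\setminus P$. ∎

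## 4. Proof of Theorem B

We use the usual identification of pointed Schreier graphs with subgroups. The subgroups of $F$ form a compact metrizable subspace of $\{0,1\}^F$. In it, $H_k\to H$ means that for each $f\in F$ we have $f\in H_k\Leftrightarrow f\in H$ for all large $k$.

A word in $a^{\pm1},b^{\pm1}$ represents an element of $H$ exactly when it fixes the base point of $\Gamma(H)$. The words of length at most $2R+1$ with this property determine the ball of radius $R$. Thus $H\mapsto\Gamma(H)$ is injective and continuous, so it is a homeomorphism onto a closed set of pointed graphs. Moving the base point by $g$ replaces $H$ by $gHg^{-1}$. From now on we identify $\Gamma(H)$ with $H$.

**Lemma 1.** *If $y_k\to x$ in $C$ and $y_k\ne x$ for all $k$, then both $F_{y_k}$ and $F^0_{y_k}$ converge to $F_x^0$. If $x$ is irrational, then $F_x=F_x^0$.*

*Proof.* Fix $f\in F$, and take $u,u'$ as in (1) with $x\in uC$.

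If $u=u'$, then $f\in F_y^0\subseteq F_y$ for all $y\in uC$. This includes $x$ and all but finitely many $y_k$.

Suppose $u\ne u'$. The equation $ut=u't$ forces one of $u,u'$ to be the other followed by a nonempty word $r$. It then says $t=rt$, that is, $t=r^\infty$. So $f$ has at most one fixed point in $uC$, and such a point is rational. Consequently $f\notin F_x^0$, and $f$ moves $y_k$ for all large $k$. If $x$ is irrational, $f$ also moves $x$. ∎

**Lemma 2.** *If $F_x^0\subseteq F_y^0$, then $x=y$.*

*Proof.* Suppose $x\ne y$, and choose a prefix $u$ of $y$ that is not a prefix of $x$. Define $g\in F$ by $g(ut)=u\,a(t)$ on $uC$ and as the identity elsewhere. By (4), $a$ fixes only the two constant sequences, so $g$ fixes only two points of $uC$. Hence $g\in F_x^0\setminus F_y^0$. ∎

**Proof of (i).** The map $x\mapsto F_x^0$ is continuous by Lemma 1 and injective by Lemma 2. Since $C$ is compact, it is a homeomorphism onto $\mathcal D$. It is equivariant because $F^0_{g(x)}=gF_x^0g^{-1}$.

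**Proof of (ii).** By (4), the orbit of $[n,z]$ contains $[m,uz]$ for every integer $m$ and every finite word $u$. So $O$ is dense in $C$. As $C$ has no isolated points, Lemma 1 gives $\mathcal D\subseteq\mathcal K$. By (i), no point of $\mathcal D$ is isolated.

Conversely, a non-isolated point $H$ of $\mathcal K$ is a limit of pairwise distinct subgroups $F_{y_k}$ with $y_k\in O$. Pass to a subsequence such that $y_k\to x$ and $y_k\neq x$. Lemma 1 gives $H=F_x^0\in\mathcal D$. Finally, the isolated points of $\mathcal K$ belong to its dense subset $\{F_y:y\in O\}$.

This completes the proof of the conjugacy theorem.

**Proof of (iii).** If $O$ consists of irrational points, then $F_y=F^0_y\in\mathcal D$ for all $y\in O$, so $\mathcal K=\mathcal D$.

Otherwise, by (4), $O$ contains a point $y=10w^\infty$ with $w$ nonempty. The elements $b$ and $ba^{-1}$ send $10t$ to $100t$ and $101t$, respectively. So some product of them sends $10t$ to $10wt$ for all $t$. Its only fixed point in $10C$ is $y$, and therefore $F_y\ne F_y^0$.

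If $F_y=F_x^0$ for some $x$, then $F_y^0\subseteq F_x^0$. Lemma 2 gives $x=y$, a contradiction. So $F_y\notin\mathcal D$. Since $\mathcal D$ is invariant, the same holds for every point of $O$. By (ii), all these graphs are isolated, and removing them leaves the perfect set $\mathcal D$.

**Proof of (iv).** For irrational $z$, the first assertion follows from Theorem A and Lemma 1. Each edge of $L(T_z)$ moves the second coordinate by at most one step in $T_z$. Hence the ball of radius $R$ about $(n,s_0)$ depends only on $n$ and the first $R$ letters of $z$. Together with (i), this shows that both sides of the assertion are continuous in $z$. The irrational sequences are dense, so the assertion holds for all $z$.

Finally, $[n,z]$ tends to $0^\infty$ as $n\to-\infty$ and to $1^\infty$ as $n\to+\infty$. For $|n|>R+1$, formula (3) shows that the ball of radius $R$ about $(n,s_0)$ is the ball in the corresponding line. The last assertion now follows from (i). ∎

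## 5. Comparison with Savchuk's formulation

The theorems in [S2] are stated by means of figures. Here is the translation.

**Colours and turns.** The black, grey and white vertices are those with $n<0$, $n=0$ and $n>0$, respectively. A $0$-edge of the skeleton becomes a $b$-edge, drawn down and to the right. A $1$-edge becomes a path of length two through a white vertex, drawn down and to the left. So the path going up from $10z$ turns left or right at step $k$ according as the $k$-th letter of $z$ is $0$ or $1$.

**Hanging trees.** The descendants of a skeleton vertex that is not on a cycle form an infinite binary tree. Hence the same graph hangs below all the corresponding grey vertices. In the graph of $\frac12$, where $v$ is empty and $w=0$, this is the graph below the vertex labelled $101$.

**The nontrivial loop.** This comes from the cycle of $T_{v,w}$. Each grey vertex $(0,s)$ on the loop carries a black ray.

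- If the cycle continues to $0s$, then $(0,s)$ also carries the branch starting at $(1,s)$. This is a copy of the branch at $11$ in the graph of $\frac12$.
- If the cycle continues to $1s$, then $(0,s)$ carries the branch starting at $(0,0s)$, a copy of the branch at $101$. In this case $(1,s)$ lies on the loop and carries its white ray.

**A small correction.** The skeleton edge from $w^\infty$ to $\sigma^{|w|-1}(w^\infty)$ is labelled by the last letter of $w$. So "first letter" in items 4 and 5 of [S2, Theorem 5.1] should read "last letter". For example, when $w=01$ we have $b(10w^\infty)=100(01)^\infty$, which differs from $10\sigma(w^\infty)=10(10)^\infty$.

**Limit graphs.** The graphs of type A in [S2, Proposition 4.1] are the isolated points in Theorem B(iii) for the orbit of $\frac12$. Those of types B and C are the graphs $L(T_z)$ and the two lines in Theorem B(iv).

The applications announced in the abstract of [S2] also follow quickly.

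**Corollary.** *For $\alpha\in(0,1)$, the graph $\Gamma_\alpha$ is amenable and has infinitely many ends. Distinct points of $(0,1)$ have non-isomorphic pointed graphs. Two points have isomorphic unpointed labelled graphs if and only if they lie in the same orbit.*

*Proof.* By (3), there are infinitely many disjoint black rays, each attached to the rest of the graph by a single edge. They give infinitely many ends, and their long segments are Følner sets.

Let $0<\alpha<\beta<1$. On the interval, $b$ fixes exactly $[0,\frac12]\cup\{1\}$. The orbit of $\frac12$ is dense, so there is $g\in F$ with $\alpha<g(\frac12)<\beta$. Then $gbg^{-1}$ fixes $\alpha$ and moves $\beta$. Hence the pointed graphs differ.

An isomorphism of unpointed graphs sends $\alpha$ to a point of the other orbit with the same pointed graph. That point must be $\alpha$, so the orbits coincide. The converse is immediate. ∎
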